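\documentclass{amsart}

\usepackage[left=1.5in, right=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\Suma}{\sum_{\alpha\in R_+}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of the Sobolev Inequality for Dunkl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Sobolev inequality $\norm{f}_q\leq C\norm{\nabla_k f}_p$ for the Dunkl gradient on $\RR^N$, for all root systems and all non-negative multiplicities. For $p>1$ it rests on the second moment of the heat kernel and needs neither Riesz transforms nor Riesz potentials. For $p=1$ and $N\geq 2$ it uses only integration along rays and the Loomis--Whitney inequality. The inequality has also been claimed in the one remaining case, $N=p=1$, and we show that there it is false.
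\end{abstract}

\maketitle

\section{Introduction}

For $1\leq p<N$ and $\frac1q=\frac1p-\frac1N$, Sobolev's inequality on $\RR^N$ reads
$$ \norm{f}_q\leq C\norm{\nabla f}_p \qquad \forall f\in C_c^\infty(\RR^N). $$
Its quickest proof treats $p=1$ by integrating along lines, and reaches the other exponents through the chain rule. In Dunkl theory $\nabla$ is replaced by a gradient $\nabla_k$ containing reflection terms, Lebesgue measure by a weighted measure $\mu_k$, and $N$ by the homogeneous dimension $N+2\gamma$. The operator $\nabla_k$ is not local and has no chain rule, so the classical proof does not carry over.

Velicu \cite[Theorem 1.1]{V} states the Dunkl version of the inequality for all $1\leq p<N+2\gamma$. That statement cannot be proved exactly as it stands, because one of its cases is false. We prove all the other cases and give a counterexample in the exceptional one.

\begin{thm}[Sobolev inequality] \label{main}
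Let $1\leq p<N+2\gamma$ and $q=\frac{p(N+2\gamma)}{N+2\gamma-p}$. If $(N,p)\neq(1,1)$, there is a constant $C>0$ such that
\begin{equation} \label{sobolev}
\norm{f}_q\leq C\norm{\nabla_k f}_p \qquad \forall f\in C_c^\infty(\RR^N).
\end{equation}
If $N=p=1$, there is no such constant.
\end{thm}

For $p>1$, inequality (\ref{sobolev}) is due to Amri and Sifi \cite{AS}. They prove the $L^p$ boundedness of the Dunkl--Riesz transforms by adapting Calder\'on--Zygmund theory, and combine it with the bounds for Riesz potentials in \cite{HMS}. A recent approach to these transforms through an obstacle problem is given in \cite{Mu}. For $1\leq p\leq 2$, the argument in \cite{V} derives a pseudo-Poincar\'e inequality from the carr\'e-du-champ operator and then follows the truncation method of Ledoux \cite{L}. The truncation step treats $\nabla_k$ as a local operator, which leaves a gap (see Section \ref{line}). We know of no other proof for $p=1$. Mustapha and Sifi \cite{MS} extended the pseudo-Poincar\'e inequality to all $p\geq1$, using the Gaussian gradient bounds of \cite{ADH} and volume doubling, and deduced local Nash and $L^2$-Sobolev inequalities.

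For $p>1$ we start from the same heat semigroup identity as \cite{L}, \cite{V} and \cite{MS}, but we simplify what follows in two ways. First, the gradient bounds are replaced by the second moment of the heat kernel, which takes one integration by parts to compute. Second, we keep the pseudo-Poincar\'e inequality in pointwise form. We can then truncate the function $|\nabla_k f|$, as in the proof of the Marcinkiewicz theorem, and never have to differentiate a truncation of $f$.

For $p=1$ we return to Gagliardo's integration along lines \cite{G}, applied to the product of $f$ and the weight. Along a ray whose starting point and direction lie in the same Weyl chamber, the reflection terms have a favourable sign once they are summed over the group. The device of following the whole orbit $(f(gx))_g$ along a ray goes back to de Jeu's estimate of the Dunkl kernel \cite{dJ}. Dziuba\'nski and {\L}y\.zwa \cite[Lemma 3.1]{DL} recently used it, on rays from the origin, to bound $f(x)-f(0)$ by the supremum of $|\nabla_kf|$. We finish by applying the Loomis--Whitney inequality to level sets, as Fournier \cite{F} did in the unweighted case.

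Section 2 fixes the notation and lists the facts that we quote. Section 3 treats $p>1$, and Section 4 treats $p=1$ for $N\geq2$. The counterexample is in Section 5. These three sections are independent of one another and together prove Theorem \ref{main}.

\section{Preliminaries}

The facts about Dunkl operators recalled here are standard and can be found in \cite{R2}.

Let $R\subset\RR^N$ be a non-empty reduced root system, normalised by $|\alpha|^2=2$, with positive subsystem $R_+$. The reflections $\sigma_\alpha x=x-\ip{\alpha}{x}\alpha$ generate a finite group $G$. The hyperplanes $\alpha^\perp$ cut $\RR^N$ into finitely many open convex cones, the Weyl chambers, and on each of these every $\ip{\alpha}{\cdot}$ has constant sign. Fix a $G$-invariant family of numbers $k_\alpha\geq0$ and put
$$ \gamma=\Suma k_\alpha, \qquad D=N+2\gamma, \qquad w_k(x)=\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2k_\alpha}. $$
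The weight $w_k$ is $G$-invariant and homogeneous of degree $2\gamma$. We write $\diff\mu_k=w_k\diff x$, and $\norm{\cdot}_p$ denotes the norm of $L^p(\mu_k)$. Functions are real-valued; the complex case follows by taking real and imaginary parts. The letter $C$ denotes constants that do not depend on the function or set being estimated.

The Dunkl operator in the direction $\xi\in\RR^N$ is
$$ T_\xi f(x)=\partial_\xi f(x)+\Suma k_\alpha\frac{\ip{\alpha}{\xi}}{\ip{\alpha}{x}}\big(f(x)-f(\sigma_\alpha x)\big). $$
It maps $C_c^\infty(\RR^N)$ to itself. We set $T_j=T_{e_j}$, $\nabla_k=(T_1,\ldots,T_N)$ and $\Delta_k=\sum_jT_j^2$. Directly from the definition,
\begin{equation} \label{equivariance}
|\nabla_k(f\circ g)|=|\nabla_kf|\circ g \qquad \text{for } g\in G,
\end{equation}
and $T_j(uv)=vT_ju+u\partial_jv$ whenever $v$ is radial. If $u,v$ are smooth and one of them has compact support, then
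\begin{equation} \label{parts}
\int_{\RR^N}(T_ju)\,v\diff\mu_k=-\int_{\RR^N}u\,T_jv\diff\mu_k.
\end{equation}

The Dunkl kernel $E_k(x,\cdot)$ is the real analytic solution of $T_jY=x_jY$, $j=1,\ldots,N$, with $Y(0)=1$. With $M_k=\int_{\RR^N} e^{-|x|^2/2}\diff\mu_k$, the heat kernel and the heat semigroup are
\begin{align*}
h_t(x,y)&=M_k^{-1}(2t)^{-D/2}e^{-(|x|^2+|y|^2)/4t}E_k\Big(\frac{x}{2t},y\Big),\\
P_tf(x)&=\int_{\RR^N}h_t(x,y)f(y)\diff\mu_k(y).
\end{align*}
We need only their most basic properties \cite[Section 4]{R1}, and only in Section 3:
\begin{gather}
0<h_t(x,y)=h_t(y,x)\leq M_k^{-1}(2t)^{-D/2}, \qquad \int_{\RR^N}h_t(x,y)\diff\mu_k(y)=1, \label{heat}\\
P_tf-f=\int_0^tP_s\Delta_kf\diff s \qquad \text{for } f\in C_c^\infty(\RR^N). \label{heateq}
\end{gather}

Finally, let $N\geq2$, let $\xi_1,\ldots,\xi_N$ be a basis of $\RR^N$, and let $\pi_j$ be the orthogonal projection onto $\xi_j^\perp$. The Loomis--Whitney inequality \cite{LW} says that every bounded open set $E\subset\RR^N$ satisfies
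\begin{equation} \label{loomiswhitney}
|E|^{N-1}\leq C\prod_{j=1}^N|\pi_jE|,
\end{equation}
where the bars denote Lebesgue measure in dimensions $N$ and $N-1$ respectively. It is usually stated for the standard basis, with $C=1$, and a linear change of variables gives the general case.

\section{The case $p>1$}

Here we prove (\ref{sobolev}) for $p>1$, with an explicit constant.

\begin{thm} \label{thmp}
Let $1<p<D$, $\frac1q=\frac1p-\frac1D$ and $A=\sqrt{D}\,M_k^{-1/D}$. Then
$$ \norm{f}_q\leq 3^{q/p}\Big(\frac{p}{p-1}\Big)^{1/p}A\,\norm{\nabla_kf}_p \qquad \forall f\in C_c^\infty(\RR^N). $$
\end{thm}

The proof depends on a pointwise form of the pseudo-Poincar\'e inequality.

\begin{prop} \label{pointwise}
For each $t>0$ there is a symmetric kernel $K_t\geq0$ such that $\int_{\RR^N} K_t(x,y)\diff\mu_k(y)\leq\sqrt{2Dt}$ for all $x$, and
$$ |f(x)-P_tf(x)|\leq\int_{\RR^N}K_t(x,y)\,|\nabla_kf(y)|\diff\mu_k(y) \qquad \forall f\in C_c^\infty(\RR^N). $$
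\end{prop}

\begin{proof}
Fix $x$ and let all operators act in the variable $y$. Since $h_s(x,\cdot)$ is a radial Gaussian multiplied by $E_k(x/2s,\cdot)$, the product rule gives the known identity (see \cite[Section 3]{DH})
\begin{equation} \label{gradh}
\nabla_kh_s(x,y)=\frac{x-y}{2s}\,h_s(x,y).
\end{equation}
By (\ref{heateq}) and (\ref{parts}), therefore,
$$ f(x)-P_tf(x)=\int_0^t\int_{\RR^N}\frac{\ip{x-y}{\nabla_kf(y)}}{2s}\,h_s(x,y)\diff\mu_k(y)\diff s. $$
So the pointwise bound holds with the symmetric kernel
$$ K_t(x,y)=\int_0^t\frac{|x-y|}{2s}\,h_s(x,y)\diff s. $$

To estimate its mass, note that $\sum_jT_j(y_j-x_j)=N+\Suma k_\alpha|\alpha|^2=D$. Take a radial $\eta\in C_c^\infty(\RR^N)$ with $\eta\geq0$ and $\eta=1$ near $0$, and let $\eta_r(y)=\eta(y/r)$. Then (\ref{gradh}) and (\ref{parts}) give
$$ \int_{\RR^N}|x-y|^2\eta_r\,h_s\diff\mu_k(y)=2s\int_{\RR^N}\big(D\eta_r+\ip{y-x}{\nabla\eta_r}\big)h_s\diff\mu_k(y). $$
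As $r\to\infty$ the bracket on the right tends boundedly to $D$, so Fatou's lemma yields $\int|x-y|^2h_s\diff\mu_k(y)\leq2Ds$. By the Cauchy--Schwarz inequality,
$$ \int_{\RR^N}K_t(x,y)\diff\mu_k(y)\leq\int_0^t\frac{\sqrt{2Ds}}{2s}\diff s=\sqrt{2Dt}. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmp}]
We may assume that $\norm{f}_q=1$. Write $F=|\nabla_kf|$. Given $\lambda>0$, define $t$ by $M_k^{-1}(2t)^{-D/2}=\lambda^q$, and set
$$ \tau=\frac{\lambda}{\sqrt{2Dt}}=\frac{\lambda^{1+q/D}}{A}=\frac{\lambda^{q/p}}{A}. $$
By Jensen's inequality and (\ref{heat}) we have $|P_tf|^q\leq P_t(|f|^q)\leq\lambda^q$. In the integral of Proposition \ref{pointwise}, the set $\{F\leq\tau\}$ contributes at most $\tau\sqrt{2Dt}=\lambda$. Hence
$$ |f(x)|\leq2\lambda+\int_{\{F>\tau\}}K_t(x,y)F(y)\diff\mu_k(y). $$
Markov's inequality and the symmetry of $K_t$ now give
$$ \mu_k(|f|>3\lambda)\leq\frac{\sqrt{2Dt}}{\lambda}\int_{\{F>\tau\}}F\diff\mu_k=\frac1\tau\int_{\{F>\tau\}}F\diff\mu_k. $$
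Since $\lambda^q=A^p\tau^p$ and $p>1$, we conclude that
\begin{align*}
3^{-q}=\int_0^\infty\mu_k(|f|>3\lambda)\diff(\lambda^q)
&\leq pA^p\int_{\RR^N}F\int_0^{F}\tau^{p-2}\diff\tau\diff\mu_k\\
&=\frac{p}{p-1}A^p\norm{F}_p^p. \qedhere
\end{align*}
\end{proof}

\section{The case $p=1$}

We turn to the endpoint. Neither the heat kernel nor the Dunkl kernel is needed here.

\begin{thm} \label{thm1}
Let $N\geq2$ and $q=\frac{D}{D-1}$. Then
$$ \norm{f}_q\leq C\norm{\nabla_kf}_1 \qquad \forall f\in C_c^\infty(\RR^N). $$
\end{thm}

There are finitely many Weyl chambers, so it is enough to bound the $L^q$ norm of $f$ over one arbitrary chamber $\Omega$. For $f\in C_c^\infty(\RR^N)$ put
$$ H=w_k\sum_{g\in G}|\nabla_kf|\circ g, \qquad \text{so that} \qquad \int_{\RR^N}H\diff x=|G|\norm{\nabla_kf}_1. $$
The first lemma replaces the fundamental theorem of calculus. It holds for every $N\geq1$.

\begin{lem} \label{ray}
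If $x,\xi\in\Omega$ and $|\xi|=1$, then
$$ w_k(x)|f(x)|\leq\int_0^\infty H(x+t\xi)\diff t. $$
\end{lem}

\begin{proof}
The ray $\{x+t\xi:t\geq0\}$ lies in $\Omega$, where $c_\alpha(y):=k_\alpha\ip{\alpha}{\xi}/\ip{\alpha}{y}$ is non-negative and $\partial_\xi w_k=2w_k\Suma c_\alpha$. Write $f_g=f\circ g$. By the definition of $T_\xi$,
$$ \partial_\xi(w_kf_g)=w_k\Big(T_\xi f_g+\Suma c_\alpha\,(f_g+f_{g\sigma_\alpha})\Big) \qquad \text{on } \Omega. $$
Multiplying by $\sgn f_g$, we find that almost everywhere on the ray
$$ \partial_\xi(w_k|f_g|)\geq w_k\Big(-|T_\xi f_g|+\Suma c_\alpha\,(|f_g|-|f_{g\sigma_\alpha}|)\Big). $$
Now sum over $g\in G$. For each $\alpha$ the map $g\mapsto g\sigma_\alpha$ permutes $G$, so the terms containing $c_\alpha$ cancel. In view of (\ref{equivariance}), the function $V=w_k\sum_g|f_g|$ thus satisfies $\partial_\xi V\geq-H$. On the ray $V$ is Lipschitz and vanishes for large $t$, so $V(x)\leq\int_0^\infty H(x+t\xi)\diff t$. Since $w_k|f|\leq V$, the lemma follows.
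\end{proof}

As $\Omega$ is an open cone, it contains a basis $\xi_1,\ldots,\xi_N$ of unit vectors. Let $\pi_j$ be the corresponding projections, as in (\ref{loomiswhitney}). The second lemma is a weighted form of that inequality.

\begin{lem} \label{projection}
Let $N\geq2$ and $q=\frac{D}{D-1}$. For every bounded open set $E\subset\Omega$,
$$ \Big(\int_Ew_k^{1-q}\diff x\Big)^{1/q}\leq C\sum_{j=1}^N|\pi_jE|. $$
\end{lem}

\begin{proof}
Let $\theta=2\gamma(q-1)=\frac{2\gamma}{N-1+2\gamma}$. Then $0\leq\theta<1$, because $N\geq2$.

For $z\in\xi_1^\perp$, the line $z+\RR\xi_1$ meets $\Omega$ in a half-line $\{y+s\xi_1:s>0\}$ with $y\in\overline\Omega$. The numbers $\ip{\alpha}{y}$ and $\ip{\alpha}{\xi_1}$ never have opposite signs, so $w_k(y+s\xi_1)\geq s^{2\gamma}w_k(\xi_1)$, that is,
$$ w_k(y+s\xi_1)^{1-q}\leq Cs^{-\theta}. $$
Let $\ell(z)$ be the length of the part of this line that lies in $E$. Since $s^{-\theta}$ is non-increasing, the integral of $w_k^{1-q}$ over that part is at most $C\int_0^{\ell(z)}s^{-\theta}\diff s=\frac{C}{1-\theta}\ell(z)^{1-\theta}$. Integrating in $z$ and using H\"older's inequality, we get
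$$ \int_Ew_k^{1-q}\diff x\leq C\int_{\pi_1E}\ell(z)^{1-\theta}\diff z\leq C|\pi_1E|^\theta|E|^{1-\theta}. $$
By (\ref{loomiswhitney}), $|E|\leq C\big(\sum_j|\pi_jE|\big)^{N/(N-1)}$. It remains to observe that
$$ \theta+(1-\theta)\frac{N}{N-1}=\frac{2\gamma}{D-1}+\frac{N}{D-1}=q. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $\lambda>0$ consider the bounded open set
$$ E_\lambda=\{x\in\Omega:w_k(x)|f(x)|>\lambda\}. $$
By Lemma \ref{ray}, every $z\in\pi_jE_\lambda$ satisfies $\int_\RR H(z+t\xi_j)\diff t>\lambda$. Hence, for each $j$,
\begin{equation} \label{shadows}
\int_0^\infty|\pi_jE_\lambda|\diff\lambda\leq\int_{\xi_j^\perp}\int_\RR H(z+t\xi_j)\diff t\diff z=|G|\norm{\nabla_kf}_1.
\end{equation}
On $\Omega$ we have $w_k|f|=\int_0^\infty\mathbf{1}_{E_\lambda}\diff\lambda$. Minkowski's inequality in $L^q(\Omega,w_k^{1-q}\diff x)$, followed by Lemma \ref{projection} and (\ref{shadows}), gives
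\begin{align*}
\Big(\int_\Omega|f|^q\diff\mu_k\Big)^{1/q}
&=\Big(\int_\Omega(w_k|f|)^q\,w_k^{1-q}\diff x\Big)^{1/q}\\
&\leq\int_0^\infty\Big(\int_{E_\lambda}w_k^{1-q}\diff x\Big)^{1/q}\diff\lambda
\leq C\norm{\nabla_kf}_1.
\end{align*}
Summing over the chambers finishes the proof.
\end{proof}

\section{A counterexample on the line} \label{line}

Let $N=p=1$. Then $R=\{\pm\sqrt2\}$ and the multiplicity is a single number $k=\gamma$, which is positive because $p<N+2\gamma$. We have
$$ \nabla_kf(x)=f'(x)+k\,\frac{f(x)-f(-x)}{x}, \qquad w_k(x)=2^k|x|^{2k}, \qquad q=\frac{2k+1}{2k}. $$
The odd function $\sgn(x)|x|^{-2k}$ is annihilated by $\nabla_k$ away from the origin, and it just fails to lie in $L^q(\mu_k)$. Cutting it off proves the last assertion of Theorem \ref{main}.

\begin{prop} \label{counter}
If $N=1$ and $k>0$, there are $f_n\in C_c^\infty(\RR)$ such that $\norm{\nabla_kf_n}_1$ does not depend on $n$, while $\norm{f_n}_q\to\infty$.
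\end{prop}

\begin{proof}
Fix a non-zero $\psi\in C_c^\infty(\RR)$. Let $\varphi_n(r)=\psi(n^{-1}\log r)$, which belongs to $C_c^\infty(0,\infty)$, and let
$$ f_n(x)=\sgn(x)\,|x|^{-2k}\varphi_n(|x|). $$
Since $f_n$ is odd, $\nabla_kf_n(x)=f_n'(x)+2kf_n(x)/x=|x|^{-2k}\varphi_n'(|x|)$. Therefore
$$ \norm{\nabla_kf_n}_1=2^{k+1}\int_0^\infty|\varphi_n'(r)|\diff r=2^{k+1}\int_\RR|\psi'(s)|\diff s. $$
On the other hand $2k(1-q)=-1$, so
$$ \norm{f_n}_q^q=2^{k+1}\int_0^\infty|\varphi_n(r)|^q\,\frac{\diff r}{r}=2^{k+1}n\int_\RR|\psi(s)|^q\diff s. \qedhere $$
\end{proof}

\begin{remark}
The weak-type inequality does hold in this case. Lemma \ref{ray} gives $w_k|f|\leq2\norm{\nabla_kf}_1$, and $\mu_k(w_k<s)=Cs^q$ for all $s>0$. Hence $\lambda^q\mu_k(|f|>\lambda)\leq C\norm{\nabla_kf}_1^q$ for all $\lambda>0$.
\end{remark}

\begin{remark}
The gap mentioned in the introduction lies in the passage from weak to strong type. Step 2 of the proof of \cite[Theorem 5.1]{V} takes the Dunkl gradient of a truncation $\tilde f$ of $f$ to equal $\nabla_kf$ between the truncation levels and to vanish elsewhere. This overlooks the reflection terms. For example, on an interval where an odd function $\tilde f$ equals a constant $c\neq0$, we have $\nabla_k\tilde f(x)=2kc/x\neq0$.
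\end{remark}

\end{document}
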